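# Recovering a pointed metric graph from its double integrals: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Katz showed that iterated integrals of length at most two determine the base-point of a bridgeless metric graph up to finite ambiguity. We give a short, self-contained proof with a sharper count. It uses neither the tropical Torelli theorem nor coordinates on the fundamental group. Their printed bound needs a correction if base-points are counted individually. If they are counted up to isometry, we show that there is exactly one, because every isomorphism of integration algebras comes from an isometry. This also proves their unipotent Torelli conjecture.

## 1. Statements

### Definitions

Graphs are finite, connected and metric, with loops and multiple edges allowed. For a graph Γ put $H=H_1(\Gamma,\mathbb Z)$ and $V=H_1(\Gamma,\mathbb R)$, with the cycle pairing
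$$\langle z,\omega\rangle=\sum_e \ell_e\,z_e\,\omega_e .$$
Let $H^*\subset V$ be the dual lattice. We regard $\omega\in V$ both as a flow and as the 1-form with constant coefficient $\omega_e$ on each edge $e$. For a path γ, the double integral $\int_\gamma\alpha\omega$ is the integral along γ of ω times the primitive of α that vanishes at the start of γ.

The *integration algebra* $A(\Gamma,v)$ is the ring $\mathbb Z\pi_1(\Gamma,v)/J^3$, where $J$ is the augmentation ideal, together with the single and double integrals, extended linearly. A ring isomorphism $\Phi:A(\Gamma,v)\to A(\Gamma',v')$ preserves the nilradical $J$, so it induces a map $\phi:H\to H'$ on $J/J^2$. It is an *isomorphism of integration algebras* if
$$\int_{\Phi\xi}\phi\omega=\int_\xi\omega,\qquad \int_{\Phi\xi}(\phi\alpha)(\phi\omega)=\int_\xi\alpha\omega$$
for all $\xi,\alpha,\omega$. The first condition says that φ is an isometry.

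When $\Gamma'=\Gamma$, call Φ *cycle-respecting* if $\phi\equiv1\pmod 2$. Let $\operatorname{Aut}_{\rm cyc}(v)$ be the group of cycle-respecting automorphisms of $A(\Gamma,v)$. Let $S(v)$ be the set of points $w$ for which there is a cycle-respecting isomorphism $A(\Gamma,v)\to A(\Gamma,w)$.

### Previous results

Let Γ be bridgeless, of genus at least 2, with κ blocks (2-connected components). The main theorem of Cheng and Katz [CK, Theorems 1.2 and 5.3] states that $A(\Gamma,v)$ determines $v$ "up to at most $|\operatorname{Aut}_{\rm cyc}(v)|$ choices", and they show that this number is at most $2^\kappa$. Theorem 5.3 concerns cycle-respecting isomorphisms, while Theorem 1.2 omits that restriction.

This is a graph analogue of the pointed Torelli theorem of Hain and Pulte [Ha, Pu]. Related work includes the base-point formula for tropical Ceresa classes [ACM] and the recovery of reduction graphs from unipotent fundamental groupoids [BD]. I know of no other proof of the Cheng–Katz theorem, and of no proof of their Conjectures 1.1 and 1.5.

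The word "choices" needs care. **The inequality $|S(v)|\le|\operatorname{Aut}_{\rm cyc}(v)|$ is false**, already for the theta graph (§3). The argument in [CK] shows that φ determines the base-point, and hence that $|S(v)|\le 2^\kappa$. We prove the corrected count of points. We also prove the printed bound when choices are counted up to isometries of Γ, which no invariant can distinguish.

### New results

**Theorem A.** *Let Γ be bridgeless of genus at least 2, and fix $v\in\Gamma$. Any isomorphism $\Phi:A(\Gamma,v)\to A(\Gamma,w)$, together with the point $w$, is determined by φ. Moreover,*
$$|S(v)|\cdot|\operatorname{Aut}_{\rm cyc}(v)|\le 2^\kappa .$$

**Theorem B.** *Let Γ and Γ′ be bridgeless. Every isomorphism $A(\Gamma,v)\to A(\Gamma',v')$ is induced by a unique isometry $(\Gamma,v)\to(\Gamma',v')$.*

By Theorem B there is exactly one choice of base-point up to isometry, with or without the cycle-respecting restriction.

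The simplified proof is that of Theorem A, in §§2–3. The proof in [CK] relies on the bijection of C1-sets from the Caporaso–Viviani Torelli theorem, which rests on Delaunay decompositions [CV]. It then makes two coefficient computations in free generators. Here a parity argument replaces the Torelli input, and evaluation on a primitive vector recovers the base-point.

Theorem B goes beyond [CK] and needs the additional argument in §4. Throughout, we assume only textbook facts: block and flow decompositions and, in §4, Menger's theorem and the maximum principle.

## 2. Two lemmas on graphs

For a path γ define $[\gamma]\in V$ by $\langle[\gamma],\omega\rangle=\int_\gamma\omega$. For a loop this is its homology class. The Abel–Jacobi map $u:\Gamma\to V/H$ sends $p$ to $[\gamma]$, where γ is any path from $v$ to $p$. The first lemma is well known [BN, BF].

**Lemma 1.** *If Γ is bridgeless, then $u$ is injective.*

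*Proof.* Suppose $u(p)=u(q)$ with $p\ne q$, and make $p,q$ vertices. Subtracting a cycle from a path from $p$ to $q$ gives an integer chain $z\perp V$ with $\partial z=q-p$. So $z$ is the differential of a nonconstant function. Take a level of this function that contains no vertex. Each edge crossing it carries a positive integer flow upward, while the net flow across any cut is at most 1. Thus exactly one edge crosses, and it is a bridge. ∎

A *circuit* is an embedded circle, identified with its class when oriented. By *blocks* we mean those containing a circuit, so loops count and bridges do not. The lattice $H$ is the orthogonal sum of the lattices $H_1(B,\mathbb Z)$ over the blocks $B$. Any two edges of a block lie on a common circuit.

The second lemma is [CK, Proposition 4.2]. Our proof uses the familiar fact that circuits are shortest in their classes modulo 2 (compare [BHN]).

**Lemma 2.** *In any graph, the isometries φ of $H$ with $\phi\equiv1\pmod2$ are exactly the maps that act by a sign on each block.*

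*Proof.* Such sign changes clearly qualify. Conversely, let $C$ be a circuit. The cycle $\phi C$ has an odd coefficient on every edge of $C$ and has the same norm as $C$. Hence it is supported on $C$, and $\phi C=\pm C$. Non-orthogonal circuits must get the same sign.

Suppose a circuit $D$ shares an edge with $C$. Each arc of $D\setminus C$ has distinct endpoints, so it closes up along $C$ to a circuit not orthogonal to $C$. As $D$ is a linear combination of these circuits and $C$, it has the same sign as $C$. Any two circuits in a block both share an edge with some circuit, so the sign is constant on the block. ∎

## 3. Proof of Theorem A

Define $m_\alpha(\gamma)\in V$ by $\langle m_\alpha(\gamma),\omega\rangle=\int_\gamma\alpha\omega$. Splitting the integral over a concatenation gives
$$m_\alpha(\gamma\delta)=m_\alpha(\gamma)+m_\alpha(\delta)+\langle\alpha,[\gamma]\rangle\,[\delta].\tag{1}$$
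For $\alpha\in H^*$ and loops at $v$, the last term lies in $H$. So $m_\alpha$ induces a homomorphism
$$\nu_v^\alpha:H\to V/H .$$
This is the harmonic volume of [CK, §6]. As in [Ha, Pu, CK], we examine how it depends on the base-point.

Let δ be a path from $v$ to $p$, and let γ be a loop at $v$ of class $C$. Apply (1) to both sides of $\delta\cdot(\delta^{-1}\gamma\delta)\simeq\gamma\cdot\delta$. For any $a\in V$ representing $u(p)$, this gives
$$\nu_p^\alpha(C)=\nu_v^\alpha(C)+\langle\alpha,C\rangle a-\langle\alpha,a\rangle C .\tag{2}$$

By linearity, $m_\alpha(\xi)$ represents $\nu_v^\alpha(C)$ for every $\xi\in J$ of class $C$. Hence an isomorphism $\Phi:A(\Gamma,v)\to A(\Gamma',v')$ satisfies
$$\nu_{v'}^{\phi\alpha}(\phi C)=\phi\big(\nu_v^\alpha(C)\big).\tag{3}$$

**φ determines $w$.** Suppose isomorphisms to $A(\Gamma,w)$ and $A(\Gamma,w')$ induce the same φ. Then $\nu_w=\nu_{w'}$ by (3). Let $a$ represent $u(w')-u(w)$. Given $\alpha\in H^*$, choose a primitive $C\in H$ orthogonal to α, which is possible because the genus is at least 2. By (2), $\langle\alpha,a\rangle C\in H$, so $\langle\alpha,a\rangle\in\mathbb Z$. As α was arbitrary, $a\in H$. Lemma 1 gives $w=w'$.

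**φ determines Φ.** This holds for any two pointed graphs. If Φ and Ψ induce the same φ, then $\Phi\xi-\Psi\xi$ lies in $J^2/J^3$ and all its double integrals vanish. By (1),
$$\int_{(\gamma-1)(\delta-1)}\alpha\omega=\langle\alpha,[\gamma]\rangle\langle\omega,[\delta]\rangle .$$
This pairing is nondegenerate on $H\otimes H$, which surjects onto $J^2/J^3$. So $\Phi\xi=\Psi\xi$.

**The count.** Each $w\in S(v)$ is the target of exactly $|\operatorname{Aut}_{\rm cyc}(v)|$ cycle-respecting isomorphisms. All these isomorphisms have different φ, and Lemma 2 allows only $2^\kappa$ values of φ. ∎

**Example (the theta graph).** Let Γ consist of three edges joining $v$ to $w$, so $\kappa=1$. The isometry reversing every edge exchanges $v$ and $w$ and acts as $-1$ on $H$. Thus $v,w\in S(v)$, and Theorem A forces
$$|S(v)|=2,\qquad|\operatorname{Aut}_{\rm cyc}(v)|=1.$$
So Theorem A is sharp, and the printed bound fails as a count of points.

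## 4. Proof of Theorem B

Identify $H'$ with $H$ by φ, and use primes for objects on Γ′. By (3), $\nu_v=\nu_{v'}$. Both Abel–Jacobi maps now take values in $V/H$, with $u(v)=u'(v')=0$. We show that their images coincide.

We use the following observation twice.

> (∗) A self-adjoint operator of norm less than 1 that maps a full lattice into itself is zero.

Indeed, its powers are integer matrices tending to 0. It is therefore nilpotent, and so zero.

### Step 1. The graphs have the same edge vectors

For an oriented edge $e$, define its *edge vector* $\alpha_e\in H^*$ by $\langle\alpha_e,z\rangle=z_e$. This is the velocity of $u$ along $e$. It is primitive because $e$ lies on a circuit. For $C\in H$,
$$\sum_e\ell_e\,|\langle\alpha_e,C\rangle|=\min\Big\{\sum_i\|C_i\|^2:\ C=\sum_iC_i,\ C_i\in H\Big\}.$$
Here "≤" holds because $|n|\le n^2$ for integers $n$. Equality is attained by decomposing $C$ into circuits directed along the flow.

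The right side is the same for both graphs. By homogeneity and continuity, so is the function $z\mapsto\sum_e\ell_e|\langle\alpha_e,z\rangle|$ on $V$. It fails to be differentiable exactly on the hyperplanes $\alpha_e^\perp$. By primitivity, Γ and Γ′ have the same set of edge vectors. (This is the only part of the tropical Torelli theorem [CV, SW] that we need.)

### Step 2. Cutting an edge

Let $p$ be an interior point of an oriented edge $e$ of Γ, and put $\alpha=\alpha_e$. We will prove that $u(p)\in u'(\Gamma')$. Since $u'(\Gamma')$ is closed, we may discard finitely many points of $e$ and assume that
$$\langle\alpha,u'(q)-u(p)\rangle\ne0\ \text{ in }\mathbb R/\mathbb Z\quad\text{for every vertex } q \text{ of }\Gamma'.\tag{4}$$

Cut Γ at $p$. This gives a connected graph $G$ with two new leaves, $p_0$ on the outgoing side and $p_1$ on the incoming side. Its cycle space is $V_0=\alpha^\perp$, with lattice $H_0=H\cap V_0$.

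On $G$ we therefore have $\alpha=df$, with $f(p_0)=0$ and $f(p_1)=1$. Away from these leaves $f$ is harmonic, so $0<f<1$ there by the maximum principle. Define a self-adjoint operator $T$ on $V$ by
$$\langle Tz,\omega\rangle=\int_G f\,z\,\omega\,d\ell ,$$
where $d\ell$ is arc length and $z\,\omega$ equals $z_k\omega_k$ on the edge $k$. Its eigenvalues lie in $(0,1)$. Weighted pairings of this kind appear in [CK, §7].

A path γ from $p_0$ to $p_1$ in $G$ is a loop at $p$ in Γ, along which $f$ is the primitive of α. So $m_\alpha(\gamma)=T[\gamma]$, and $\langle T[\gamma],\alpha\rangle=\int_\gamma f\,df=\frac12$. These loops represent all $Z\in H$ with $\langle\alpha,Z\rangle=1$, and such classes generate $H$. Hence
$$\nu_p^\alpha=T \bmod H,\qquad T\alpha=\tfrac12\alpha .$$
In particular, $T$ preserves $V_0$.

By Step 1, we can choose an interior point $p'$ of an edge of Γ′ with edge vector α. Construct $G'$, $f'$ and $T'$ in the same way. Choose $a\in V$ representing $u(p)-u'(p')$ so that $c=\langle\alpha,a\rangle$ lies in $[0,1)$. By (2) and $\nu_v=\nu_{v'}$, the operator
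$$Nz=(T-T')z+cz-\langle\alpha,z\rangle a$$
maps $H$ into $H$. Its restriction $N_0=T-T'+c$ to $V_0$ is self-adjoint, maps $H_0$ into itself, and has eigenvalues in $(c-1,c+1)$.

**If $c=0$, we are done.** In that case $N_0=0$ by (∗). So $T$ and $T'$ agree on $V_0$ as well as on α, and $T=T'$. For $Z\in H$ with $\langle\alpha,Z\rangle=1$ we get $a=-NZ\in H$. Thus $u(p)=u'(p')$.

Now suppose $0<c<1$. Steps 3 and 4 find another choice of $p'$ for which $c=0$.

### Step 3. $N_0$ is an integer on each block

One of $N_0$ and $1-N_0$ has all its eigenvalues in $(-1,\frac32)$. Call it $M$. Following a classical device [Fe], take an integer polynomial that is small on this interval:
$$P(\lambda)=(\lambda^3-\lambda)(\lambda-1).$$
On $[-1,1]$ we have $|\lambda^3-\lambda|<\frac12$, so $|P|<1$. On $[1,\frac32]$ we have $0\le P\le\frac{15}{16}$. By (∗), $P(M)=0$, so the eigenvalues of $M$, and hence those of $N_0$, lie in $\{0,1\}$.

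Therefore $1-2N_0$ is an isometry of $H_0$ congruent to 1 modulo 2. By Lemma 2, for each block $B$ of $G$, the operator $N_0$ acts on $V_B=H_1(B,\mathbb R)$ as a scalar $n_B\in\{0,1\}$.

Lemma 2 also identifies the spaces $V_B$ as the common eigenspaces of all isometries of $H_0$ congruent to 1 modulo 2. So they depend only on the Euclidean lattice $H_0$. The blocks $B$ of $G$ thus correspond to the blocks $B'$ of $G'$, with $V_B=V_{B'}$.

### Step 4. Moving $p'$

Fix corresponding blocks $B$ and $B'$. Let $x,y$ be the points of $B$ nearest to $p_0,p_1$ respectively. Put $s=f(x)$ and $t=f(y)$, both in $(0,1)$. Define $x',y',s',t'$ likewise.

*Claim: $s'-c$ and $t'-c$ have the same sign.*

Each component of $G\setminus B$ is attached to $B$ at one point. So any $z\in V$ with $\langle\alpha,z\rangle=1$ restricts on $B$ to a flow with boundary $y-x$. One such vector is $j=\alpha/\|\alpha\|^2$. Since $\alpha=df$, every such $z$ and every polynomial $h$ satisfy
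$$\int_B h(f)\,z\,j\,d\ell=\|\alpha\|^{-2}\int_s^t h(r)\,dr.\tag{5}$$

Apply Menger's theorem to $G$ with its bridges doubled. It gives two paths in $G$ from $p_0$ to $p_1$ whose only common edges are bridges. Their classes $Z_1,Z_2\in H$ satisfy $\langle\beta,Z_1\rangle\langle\beta,Z_2\rangle=0$ for every edge vector β not orthogonal to $V_0$. By Step 1, the edgewise product $Z_1Z_2$ therefore vanishes on $B'$ as well as on $B$.

Let $D_i$ be the orthogonal projection of $Z_i-j\in V_0$ to $V_B=V_{B'}$. In Γ it is the restriction of $Z_i-j$ to $B$, and in Γ′ it is the restriction to $B'$. On either block,
$$D_1D_2=-Z_1j-Z_2j+j^2.$$
Apply (5) to these three terms, first with $h(r)=1$ and then with $h(r)=r$:
$$\langle D_1,D_2\rangle=-\frac{t-s}{\|\alpha\|^{2}},\qquad \langle TD_1,D_2\rangle=\frac{s+t}{2}\,\langle D_1,D_2\rangle .$$
The same identities hold for $s',t',T'$, with the same $D_1,D_2$. Hence $t'-s'=t-s$.

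If this difference is zero, the claim is trivial. Otherwise, pairing $N_0D_1=n_BD_1$ with $D_2$ gives
$$\frac{s+t}2-\frac{s'+t'}2+c=n_B .$$
So $s'-c=s-n_B$ and $t'-c=t-n_B$. These have the same sign because $s,t\in(0,1)$ and $n_B$ is an integer. This proves the claim.

Now follow a simple path in $G'$ from $p_0'$ to $p_1'$. It consists of bridges and of passages through blocks $B'$ from $x'$ to $y'$. The function $f'-c$ starts negative and ends positive. It is nonzero at vertices by (4), since
$$f'(q)-c\equiv\langle\alpha,u'(q)-u(p)\rangle\pmod{\mathbb Z}.$$
By the claim, it has the same sign at both ends of each passage through a block. So it vanishes at an interior point $q$ of a bridge on the path.

Orient that bridge along the path. Its edge vector in Γ′ is orthogonal to $V_0$ and pairs to 1 with the class of the path, so it equals α. We may therefore replace $p'$ by $q$, and then $c=0$. Step 2 gives $u(p)\in u'(\Gamma')$.

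### Step 5. The isometry

By symmetry, $u(\Gamma)=u'(\Gamma')$. By Lemma 1, $F=(u')^{-1}\circ u$ is a homeomorphism, and $F(v)=v'$. Away from the vertices of both graphs, $u$ and $u'$ trace the same segments with velocities primitive in $H^*$. These velocities agree up to sign, so $F$ is an isometry.

Both $u$ and $u'$ induce the identity map $H\to H_1(V/H,\mathbb Z)=H$. So $F$ induces φ, and by §3 it induces Φ. Any pointed isometry inducing φ satisfies $u'\circ F=u$, so $F$ is unique. ∎

## 5. Consequences

Theorem B contains the unipotent Torelli conjecture [CK, Conjecture 1.1], which says that $A(\Gamma,v)$ determines the bridgeless pointed graph $(\Gamma,v)$.

It also gives the exact count of base-points. Let $I$ be the group of isometries of Γ that act trivially on $H/2H$. Then $S(v)$ is the $I$-orbit of $v$, and $\operatorname{Aut}_{\rm cyc}(v)$ is the stabilizer. So $|S(v)|$ is the index of $\operatorname{Aut}_{\rm cyc}(v)$ in $I$.

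Finally, let Γ be 2-connected. By Lemma 2 and Theorem B, $\operatorname{Aut}_{\rm cyc}(v)$ is nontrivial exactly when some isometry ι fixes $v$ and acts as $-1$ on $H$. Such an ι is an involution, by uniqueness in Theorem B. An involution acts as $-1$ exactly when $H_1(\Gamma/\iota,\mathbb R)\cong V^\iota$ vanishes, that is, when $\Gamma/\iota$ is a tree. So $\operatorname{Aut}_{\rm cyc}(v)$ is nontrivial exactly when $v$ is fixed by a hyperelliptic involution. This is [CK, Conjecture 1.5].

## References

- [ACM] O. Amini, D. Corey, L. Monin, *Tropical Abel–Jacobi theory*, arXiv:2504.14415.
- [BD] L. A. Betts, N. Dogra, *The local theory of unipotent Kummer maps and refined Selmer schemes*, arXiv:1909.05734.
- [BF] M. Baker, X. Faber, *Metric properties of the tropical Abel–Jacobi map*, J. Algebraic Combin. 33 (2011).
- [BHN] R. Bacher, P. de la Harpe, T. Nagnibeda, *The lattice of integral flows and the lattice of integral cuts on a finite graph*, Bull. Soc. Math. France 125 (1997).
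- [BN] M. Baker, S. Norine, *Riemann–Roch and Abel–Jacobi theory on a finite graph*, Adv. Math. 215 (2007).
- [CK] R. Cheng, E. Katz, *Combinatorial iterated integrals and the harmonic volume of graphs*, arXiv:1709.01175.
- [CV] L. Caporaso, F. Viviani, *Torelli theorem for graphs and tropical curves*, Duke Math. J. 153 (2010).
- [Fe] M. Fekete, *Über die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten*, Math. Z. 17 (1923).
- [Ha] R. Hain, *The geometry of the mixed Hodge structure on the fundamental group*, Proc. Sympos. Pure Math. 46, Part 2 (1987).
- [Pu] M. Pulte, *The fundamental group of a Riemann surface: mixed Hodge structures and algebraic cycles*, Duke Math. J. 57 (1988).
- [SW] Y. Su, D. G. Wagner, *The lattice of integer flows of a regular matroid*, J. Combin. Theory Ser. B 100 (2010).
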